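\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tr}{tr}

\title[Stability and local rigidity of flat tori]{Stability and local rigidity of flat two-dimensional tori for the volume spectrum}
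\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Almgren--Pitts widths of a nearly flat two-dimensional torus control its distance to a given flat torus, with any H\"older exponent below one. In particular, a metric that is close to a flat metric and has the same widths is isometric to it. In dimension two, this proves the local form of the rigidity expected by Marques, Neves and Sun, whose local theorem requires the widths of all finite covers. The main step is to find, in every nearly optimal sweepout of a flat torus, a slice that is close to a union of closed geodesics in prescribed positions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One way to measure a surface is to move curves across it and record how long they have to become. On a flat torus, for instance, a thin band between two parallel closed geodesics can grow until it covers everything, and its boundary keeps the same length all along. If we put a small bump on the torus, the boundary gets longer when it crosses the bump. It is natural to ask whether measurements of this kind detect every bump, even when the rest of the torus is adjusted to hide it.

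The measurements we have in mind are the {\bf $p$-widths} $\omega_1\leq\omega_2\leq\cdots$, the min-max values of length over $p$-parameter families of cycles \cite{Gro88,Gut09}. They form the {\bf volume spectrum}, which behaves in many ways like the spectrum of the Laplacian. For example, it determines the dimension and the volume, by the Weyl law of Liokumovich--Marques--Neves \cite{LMN18}.

Much less is known about whether the volume spectrum determines the metric. Chodosh--Mantoulidis \cite{CM23} computed the widths of the round $2$-sphere, and Marx-Kuo \cite{MK25} showed that its Zoll deformations have the same widths. On the other hand, Ambrozio--Marques--Neves \cite{AMN24} proved that the round projective plane is determined by its widths; see also \cite{Mar26}. Marques--Neves--Sun \cite{MNS26} expect flat tori of low dimension to be determined by their widths as well. They proved, in every dimension, that a metric near a flat metric is isometric to it if the widths of the two metrics agree \emph{on every finite cover}. The covers are used to recover the stable norm, and in dimension two the stable norm characterizes flat metrics globally \cite{Ban94}. Without covers, Sun \cite{Sun26} showed that the widths distinguish flat $2$-tori from one another.

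In this paper we compare a flat $2$-torus with all nearby metrics, using only the widths of the torus itself. All metrics are smooth. Let $\cZ$ be the space of mod $2$ boundaries of sets of finite perimeter in $T^2$, and let $\lambda\in H^1(\cZ;\Z_2)$ be the class of the double cover $E\mapsto\partial E$. A {\bf $p$-sweepout} is a map $\Phi:X\to\cZ$ from a finite complex, continuous in the mass norm, with $(\Phi^*\lambda)^p\neq0$. We set
\[
\omega_p(g)=\inf_\Phi\,\sup_{x\in X}\bM_g(\Phi(x)).
\]
This agrees with the definition by flat-continuous maps without concentration of mass \cite{MN17,LMN18}.

We measure the difference between two metrics by the Lipschitz distance
\[
d_L(g,g_0)=\inf_\psi\,\log\max\{\Lip\psi,\Lip\psi^{-1}\},
\]
where $\psi:(T^2,g)\to(T^2,g_0)$ ranges over homeomorphisms. We measure the difference between their areas and their first $N$ widths by
\[
\delta_N(g,g_0)=\max\left\{\frac12\left|\log\frac{\area(g)}{\area(g_0)}\right|,\ \max_{p\leq N}\left|\log\frac{\omega_p(g)}{\omega_p(g_0)}\right|\right\}.
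\]
Clearly $\delta_N\leq d_L$. Our main theorem almost reverses this inequality.

\begin{theorem}\label{thm:main}
For every $\gamma\in(0,\frac1{12}]$ there is an integer $m$ with the following property. For every flat metric $g_0$ on $T^2$ there are a $C^m$-neighborhood $\mathcal U$ of $g_0$ and a constant $C$ such that
\begin{equation}\label{eq:main}
d_L(g,g_0)\leq C\left(\delta_N(g,g_0)^{\frac1{1+\gamma}}+N^{-\frac1{2\gamma}}\right)
\end{equation}
for all $g\in\mathcal U$ and all $N\geq1$.
\end{theorem}

By the Weyl law, the area term in $\delta_N$ is at most $\sup_p|\log(\omega_p(g)/\omega_p(g_0))|$. Letting $N\to\infty$, we obtain the following.

\begin{corollary}\label{cor:rigid}
For all $g\in\mathcal U$,
\[
d_L(g,g_0)\leq C\sup_{p\geq1}\left|\log\frac{\omega_p(g)}{\omega_p(g_0)}\right|^{\frac1{1+\gamma}}.
\]
In particular, if $g\in\mathcal U$ has the same volume spectrum as $g_0$, then $g$ is isometric to $g_0$.
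\end{corollary}

For the Laplacian, the local spectral rigidity of flat metrics is due to Kuwabara \cite{Kuw80}. We emphasize that our result is local: the proof does not apply to metrics far from $g_0$, so it does not settle the global form of the question in \cite{MNS26}. One can take any $m\geq4+84/\gamma$, and we have not tried to optimize this number.

\subsection{Idea of the proof}

By uniformization, we may write $g=(1+\phi)^2g_\Lambda$, where $g_\Lambda$ is the flat metric of $\R^2/\Lambda$ and $\phi$ has mean zero. By a theorem of Sun \cite{Sun26}, $\omega_p(g_\Lambda)$ is half the least perimeter of a symmetric convex lattice polygon with at least $p+1$ lattice points. An edge $r_ee$ of the polygon, with $e$ primitive, corresponds to $r_e$ closed geodesics parallel to $e$. In the flat metric these geodesics slide freely. In the metric $g$, their length depends on their position.

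The main step is to show that a sweepout cannot avoid the positions where they are longest. We use the circle-valued area invariants constructed in \cite{Sun26}. By a Borsuk--Ulam argument, we prescribe these invariants simultaneously, one for each lattice point on the boundary of the polygon. If the area is measured by a form supported in a thin strip, then a suitable value of the invariant forces the slice to contain a loop running along that strip. This places $r_e-1$ of the $r_e$ geodesics wherever we want, and gives
\[
\omega_p(g)\geq\omega_p(g_\Lambda)+\sum_er_e|e|\max I_e\phi-O(\|\phi\|),
\]
where $I_e\phi$ is the average of $\phi$ along the closed geodesics parallel to $e$.

Each term in the sum is nonnegative, but a change of the lattice could compensate for it. We separate the two effects by their growth in $p$. For suitable $p$, the numbers $r_e$ have order $p^{1/4}$, while an area-preserving change of the lattice affects the perimeter only at the rate $p^{1/6}$. This bounds the Fourier coefficients of $\phi$. We conclude by interpolation, as in the local rigidity theorems of \cite{GL19,MNS26}.

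\subsection{Applications}

The first application is that flat tori, unlike the round sphere, have no isospectral deformations.

\begin{corollary}\label{cor:deform}
Let $(g_t)_{t\in[0,1]}$ be a path of metrics on $T^2$, continuous in the smooth topology, all with the same volume spectrum. If $g_0$ is flat, then every $g_t$ is isometric to $g_0$.
\end{corollary}

The proof of Theorem \ref{thm:main} also gives a one-sided statement in the conformal class.

\begin{corollary}\label{cor:conformal}
Let $g_0$ be a flat metric on $T^2$. Suppose that $g\neq g_0$ is conformal to $g_0$, has the same area, and is sufficiently close to $g_0$ in the smooth topology. Then $\omega_p(g)>\omega_p(g_0)$ for some $p$.
\end{corollary}

\subsection{Organization of the paper}
In Section \ref{S:polygons}, we study the shape of nearly minimizing lattice polygons. Section \ref{S:phases} contains the topological argument, and Section \ref{S:lower} turns it into a lower bound for the widths of a nearly flat metric. We prove Theorem \ref{thm:main} and its applications in Section \ref{S:proof}. The case in which both metrics are flat requires an elementary computation, which is postponed to Appendix \ref{S:flat}.

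\subsection*{AI declaration}
This paper was written by a large language model.

\section{Nearly minimizing lattice polygons}\label{S:polygons}

In Sections \ref{S:polygons}--\ref{S:lower}, the lattice $\Lambda$ belongs to a fixed compact set of lattices. The positive constants $c$ and $C$, and the meaning of ``large'', depend only on this set. We write $A$ for the covolume of $\Lambda$, and $\omega_p(\Lambda)=\omega_p(g_\Lambda)$.

A {\bf polygon} is the convex hull of a nonempty finite subset of $\Lambda$ that is symmetric about the origin. It may be a segment or a point. Let $h_P$ be the support function of a polygon $P$, and let
\[
M(P)=\frac12\Per(P)=\frac12\int_{S^1}h_P,\qquad D(P)=\#(P\cap\Lambda)-1.
\]
The integer $D(P)$ is even. For a primitive vector $e\in\Lambda$, let $r_e|e|$ be the length of each edge of $P$ parallel to $e$, with $r_e=0$ if there is no such edge. Sums over $e$ are taken over primitive vectors up to sign, so that $M(P)=\sum_er_e|e|$.

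\begin{theorem}[{\cite[Theorem 1.1]{Sun26}}]\label{thm:sun}
For every $p\geq1$, we have $\omega_p(\Lambda)=\min\{M(P):D(P)\geq p\}$.
\end{theorem}

A disk of radius $t\geq1$ contains $\pi t^2/A+O(t^{2/3})$ lattice points, by the classical estimate of Sierpi\'nski and van der Corput \cite{Hux96}. The convex hull of these points is a competitor in Theorem \ref{thm:sun}. Moreover, every polygon $P$ lies in the disk of radius $M(P)/2$. Hence
\begin{equation}\label{eq:size}
c\sqrt p\leq\omega_p(\Lambda)\leq\sqrt{\pi Ap}+Cp^{-1/6}.
\end{equation}

\begin{lemma}\label{lem:gap}
If $p\geq2$ is even and $D(P)>p$, then $M(P)\geq\omega_p(\Lambda)+cM(P)^{-3}$.
\end{lemma}

\begin{proof}
Let $a$ be a vertex of $P$, and let $P'$ be the convex hull of $(P\cap\Lambda)\setminus\{\pm a\}$. Then $D(P')\geq p$. The point of $P'$ nearest to $a$ is either a lattice point or an interior point of an edge, with primitive direction $e$ say. In the second case its distance to $a$ is at least $A/|e|$. So in both cases $\dist(a,P')\geq c/M(P)$. The function $h_P-h_{P'}$ on $S^1$ is nonnegative and $M(P)$-Lipschitz, and its maximum is at least $\dist(a,P')$. Its integral is therefore at least $cM(P)^{-3}$.
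\end{proof}

We next find indices at which all nearly minimizing polygons have long edges and are nearly round. The exponents are those that appear for the convex hull of the lattice points in a disk \cite{BB91}.

\begin{proposition}\label{prop:good}
For every large $t$ there is an even integer $p$, with $R=\sqrt p\in[ct,t]$, such that every polygon $P$ with $D(P)=p$ and $M(P)\leq\omega_p(\Lambda)+R^{-10}$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every primitive $e\in\Lambda$, we have $r_e+1\geq cR^{1/2}|e|^{-3/2}$.
\item For every matrix $B$ with $|B-I|\leq\frac12$,
\[
\bigl|M(BP)-\sqrt{\det B}\,M(P)\bigr|\leq C\bigl(R^{1/3}|B-I|+R|B-I|^2\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\omega_0(\Lambda)=0$, and let $p$ minimize $\omega_q(\Lambda)^4-s^2q$ over the integers $q\geq0$, where $s$ is large. By \eqref{eq:size}, the minimum is at most $-cs^4$, and $cs^2\leq p\leq Cs^2$. We take $s$ to be a small constant multiple of $t$. Since $\omega_{2k-1}(\Lambda)=\omega_{2k}(\Lambda)$, the integer $p$ is even. Every polygon $P'$ satisfies
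\[
M(P')^4\geq\omega_p(\Lambda)^4+s^2(D(P')-p).
\]
Consequently, for $P$ as in the statement and $M(P')\leq2M(P)$,
\begin{align}
M(P)-M(P')&\leq C\,(p-D(P'))/R&&\text{if }D(P')<p,\label{eq:remove}\\
M(P')-M(P)&\geq c\,(D(P')-p)/R&&\text{if }D(P')>p.\label{eq:add}
\end{align}
Note that $P$ has nonempty interior, since a segment with $D=p$ has $M\geq cR^2$.

(i) Regard $e$ as horizontal, and write $r=r_e$ and $\rho_e=R^{1/2}|e|^{-3/2}$. The lattice consists of horizontal rows at distance $d=A/|e|$ from each other. The top row of $P$ cuts out a chord of length $w_0=r|e|$, and the next row cuts out a chord of length $w_1\geq w_0$. The part of $\partial P$ above the second chord has length at least $w_0+\sqrt{(w_1-w_0)^2+4d^2}$. Deleting the top and bottom rows thus removes $2(r+1)$ lattice points and decreases $M$ by at least $2d^2/(w_1+d)$. By \eqref{eq:remove},
\begin{equation}\label{eq:row}
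\frac{d^2}{w_1+d}\leq C\,\frac{r+1}R.
\end{equation}

We can also add points. Take a chord of $P$ of length $w$ in some row. Let $S$ be the segment in the row above it that lies over its middle third, and let $Q$ be the convex hull of $S$ and the chord. Since $P$ and $Q$ both contain the chord, Cauchy's formula shows that passing from $P$ to the convex hull of $P\cup Q$ increases the perimeter by at most $\Per(Q)-2w\leq3d^2/w$. Therefore, adding the lattice points of $S$ and $-S$ to $P$ increases $M$ by at most $3d^2/w$. The segment $S$ contains at least $w/(3|e|)-1$ lattice points.

Apply this with $w=w_1$. If $w_1\geq6(r+2)|e|$, then at least $w_1/(6|e|)$ of these points are new, and \eqref{eq:add} gives $w_1\leq C\rho_e|e|$. So in every case $w_1+d\leq C(r+1+\rho_e)|e|$. Then \eqref{eq:row} gives $\rho_e^2\leq C(r+1)(r+1+\rho_e)$, which proves (i).

(ii) The same construction with $w=w_0$ shows that $r_e\leq C\rho_e$ whenever $r_e\geq6$. Hence
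\[
\sum_er_e\leq\sum_{|e|\leq R^{1/3}}(6+C\rho_e)+R^{-1/3}M(P)\leq CR^{2/3}.
\]
Pick's theorem gives $\area(P)=A(p-\sum_er_e)$. Together with \eqref{eq:size}, this yields
\[
M(P)\leq\sqrt{\pi\area(P)}+CR^{-1/3}.
\]
Let $F(B)=M(BP)/\sqrt{\det B}-M(P)$. Then $F(I)=0$, and the isoperimetric inequality for $BP$ gives $F\geq-CR^{-1/3}$. The second derivatives of $F$ are bounded by $CR$ for $|B-I|\leq\frac12$. Moving a distance $R^{-2/3}$ from $I$ against the gradient, we find $|\nabla F(I)|\leq CR^{1/3}$. Taylor's formula now proves (ii).
\end{proof}

\section{Prescribing the area invariants}\label{S:phases}

In this section $T^2=\R^2/\Lambda$, masses are taken in the flat metric, and $H_1(T^2;\Z)=\Lambda$. Families of cycles carry the $\bF$-topology, that is, flat convergence together with convergence as varifolds. We will often use that an integral $1$-cycle $Z$ is a sum of countably many simple Lipschitz loops whose mass measures add up to $\|Z\|$ \cite[4.2.25]{Fed69}. We fix such a decomposition and call its members the {\bf loops of $Z$}.

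\subsection{Integral representatives and area invariants}

We first recall the constructions that we need from \cite{Sun26}. An {\bf integral representative} of $\Sigma\in\cZ$ is an integral cycle $U$ with $U\bmod2=\Sigma$ and $\bM(U)=\bM(\Sigma)$. Thus $\|U\|=\|\Sigma\|$, and the orientation $\vec U$ equals $\pm\tau$, where $\tau$ is a unit tangent field of $\Sigma$. The class $[U]$ lies in $2\Lambda$. Let $\cI_z(\Sigma)$ be the set of integral representatives of class $2z$, and let $P_\Sigma$ be the convex hull of $\{z:\cI_z(\Sigma)\neq\emptyset\}$.

For an integral $2$-current $\Omega$, the number
\[
\chi(\partial\Omega)=\Omega(dA)/A\in\R/\Z
\]
depends only on $\partial\Omega$. Let $\Gamma_z$ be the projection to $T^2$ of the oriented segment from $0$ to $z$. The {\bf area invariant} of $U\in\cI_z(\Sigma)$ is
\[
\vartheta(U)=\chi(U-2\Gamma_z)\in\R/\Z.
\]
It satisfies $\vartheta(-U)=-\vartheta(U)$.

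For a family $\cX\subset\cZ$, let $\widetilde\cX$ be the space of pairs $(\Sigma,E)$ with $\Sigma=\partial E\in\cX$. A map on $\widetilde\cX$ is {\bf odd} if it changes sign when $E$ is replaced by its complement.

\begin{proposition}[\cite{Sun26}]\label{prop:sun}
Let $\cX\subset\cZ$ be compact.
\begin{enumerate}[label=(\roman*)]
\item Each $P_\Sigma$ is a polygon, and $M(P_\Sigma)\leq\bM(\Sigma)$.
\item Let $\cY$ be the space of pairs $(\Sigma,U)$, where $\Sigma\in\cX$ and $U$ is an integral representative of $\Sigma$, with the flat topology in the second variable. Then $\cY$ is compact, $[U]$ is locally constant on it, and $\vartheta$ is continuous.
\item If $P_\Sigma=\{0\}$ for all $\Sigma\in\cX$, then there is a continuous odd map $\widetilde\cX\to\{\pm1\}$.
\item Suppose that $z\neq0$ is a vertex of $P_\Sigma$ for all $\Sigma\in\cX$. For $U,V\in\cI_z(\Sigma)$, the loops of $(U-V)/2$ are contractible. Let $\alpha(U,V)$ be the sum of the signed areas enclosed by their lifts to $\R^2$, divided by $A$. There are a continuous real function $\eta$ on $\{(\Sigma,U)\in\cY:[U]=2z\}$ and a continuous odd map $\Psi:\widetilde\cX\to S^1$ such that, for all $U,V\in\cI_z(\Sigma)$,
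\[
\eta(\Sigma,U)-\eta(\Sigma,V)=\alpha(U,V),\qquad
\Psi(\Sigma,E)^2=e^{2\pi i(\vartheta(U)-2\eta(\Sigma,U))}.
\]
\end{enumerate}
\end{proposition}

In the numbering of \cite{Sun26}, part (i) is Lemma 4.1, part (ii) is Lemmas 3.10 and 3.12, and part (iii) is Proposition 3.2(i). Part (iv) consists of Lemma 3.6, Proposition 3.8 and the construction proving Proposition 3.2(ii). That construction needs only a common nonzero vertex, as pointed out there in the proof of Lemma 5.4.

\subsection{A Borsuk--Ulam argument}

We need the following elementary fact.

\begin{lemma}\label{lem:select}
Let $\pi:Y\to K$ be a continuous surjection of compact metric spaces, and let $\kappa>0$. If a continuous function $f:Y\to\R$ has oscillation at most $\kappa$ on each fiber, then there is a continuous function $\bar f:K\to\R$ with $|f-\bar f\circ\pi|\leq\kappa$.
\end{lemma}

\begin{proof}
On each fiber, $f$ is within $\kappa/2$ of a constant. By compactness, it is within $\kappa$ of the same constant on all nearby fibers. Combine these constants by a partition of unity.
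\end{proof}

For a polygon $P$, write $\cX_P=\{\Sigma\in\cX:P_\Sigma=P\}$. We can now state the main result of this section.

\begin{theorem}\label{thm:phases}
Let $\cX$ be the image of a $2k$-sweepout, and suppose that $D(P_\Sigma)\leq2k$ for all $\Sigma\in\cX$. Let $\kappa>0$, and let $s:\cY\to\R$ be continuous with $s(\Sigma,-U)=-s(\Sigma,U)$. Suppose that for each polygon $P$ with $D(P)=2k$, the set $\cX_P$ has a closed neighborhood $\cN_P$ in $\cX$ such that
\begin{equation}\label{eq:osc}
|s(\Sigma,U)-s(\Sigma,V)|+2|\alpha(U,V)|\leq\kappa
\end{equation}
whenever $\Sigma\in\cN_P$, $z\in\partial P$ is a nonzero vertex of $P_\Sigma$, and $U,V\in\cI_z(\Sigma)$.

Then there is $\Sigma\in\cX$ with $D(P_\Sigma)=2k$ such that every nonzero lattice point $z\in\partial P_\Sigma$ has a representative $U_z\in\cI_z(\Sigma)$ with
\[
\dist\bigl(\vartheta(U_z)+s(\Sigma,U_z),\Z\bigr)\leq\kappa.
\]
\end{theorem}

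\begin{proof}
Fix a linear function $\ell$ on $\R^2$ that is injective on $\Lambda$. We call the point where $\ell$ attains its maximum on $P_\Sigma$ the {\bf leading point} of $\Sigma$. It is a vertex of $P_\Sigma$, and it is zero only if $P_\Sigma=\{0\}$. Let $\cL$ be the finite set of nonzero leading points that occur in $\cX$. Note that $\ell>0$ on $\cL$.

The sets $F_z=\{\Sigma\in\cX:\cI_z(\Sigma)\neq\emptyset\}$ are compact by Proposition \ref{prop:sun}(ii), and $F_0=\cX$. Since $D(P_\Sigma)\leq2k$, no cycle belongs to $k+1$ of the sets $F_z$ with $z\in\cL$. The same is then true of their $\rho$-neighborhoods, for all small $\rho>0$. Fix such a $\rho$.

{\bf Local maps.} For $z\in\cL\cup\{0\}$, in decreasing order of $\ell(z)$, we construct an open neighborhood $W_z$ of the compact set
\[
K_z=F_z\setminus\bigcup_{\ell(z')>\ell(z)}W_{z'}
\]
and an odd map $\Psi_z$ on $\widetilde W_z$. The sets already constructed cover $F_{z'}$ for every $z'\in\cL$ with $\ell(z')>\ell(z)$. Hence every cycle in $K_z$ has leading point $z$.

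For $z=0$, Proposition \ref{prop:sun}(iii) gives an odd map $\Psi_0:\widetilde K_0\to\{\pm1\}$. For $z\neq0$, let $\eta$ and $\Psi$ be given by Proposition \ref{prop:sun}(iv) on $K_z$, and put $f=2\eta+s$. Let $K_z'$ be the part of $K_z$ that lies in some $\cN_P$ with $z\in\partial P$. By \eqref{eq:osc}, $f(\Sigma,\cdot)$ has oscillation at most $\kappa$ on $\cI_z(\Sigma)$ for $\Sigma\in K_z'$. Take $\bar f$ on $K_z'$ from Lemma \ref{lem:select}, extend it continuously to $K_z$, and put $\Psi_z=e^{\pi i\bar f}\Psi$. Then
\begin{equation}\label{eq:Psi}
\Psi_z^2=e^{2\pi i(\vartheta+s+\bar f-f)},\qquad\text{and}\quad|\bar f-f|\leq\kappa\ \text{ over }K_z'.
\end{equation}

In both cases, we extend $\Psi_z$ by the Tietze theorem, take the odd part, and normalize. This defines $\Psi_z$ over a neighborhood $W_z$ of $K_z$, with values in $\{\pm1\}$ or $S^1$ respectively. We take $W_z$ so small that every $\Sigma\in W_z$ is within $\rho$ of some $\Sigma'\in K_z$ with $|\Psi_z^2(\Sigma)-\Psi_z^2(\Sigma')|<\rho$. At the end of the construction, the sets $W_z$ cover $\cX$.

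{\bf The global map.} Let $(\varphi_z)$ be a partition of unity subordinate to $(W_z)$, and choose distinct positive numbers $t_z$. Consider the odd map
\[
G=\sum_{z\in\cL\cup\{0\}}\varphi_z\Psi_z\cdot(1,t_z,\dots,t_z^{k-1}):\widetilde\cX\to\mathbb C^k.
\]
It has a zero, since otherwise $\lambda|_\cX$ would be pulled back from $\mathbb{RP}^{2k-1}$. Let $\Sigma^\rho$ be the cycle under a zero of $G$.

Any $k$ of the real vectors $(1,t_z,\dots,t_z^{k-1})$ are linearly independent. At $\Sigma^\rho$, at most $k$ of the coefficients $\varphi_z\Psi_z$ with $z\in\cL$ are nonzero, and $\varphi_0\Psi_0$ is real. The imaginary part of the equation $G=0$ therefore shows that all the coefficients are real. They do not all vanish, so the real part shows that at least $k+1$ of them are nonzero. Hence there is a set $S\subset\cL$ of exactly $k$ points such that
\[
\Sigma^\rho\in W_z\quad\text{and}\quad\Psi_z^2(\Sigma^\rho)=1\qquad\text{for all }z\in S.
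\]
For $z\in S$, choose $\Sigma_z^\rho\in K_z$ within $\rho$ of $\Sigma^\rho$ with $|\Psi_z^2(\Sigma_z^\rho)-1|<\rho$, and choose $U_z^\rho\in\cI_z(\Sigma_z^\rho)$.

{\bf The limit.} Along a sequence $\rho\to0$, we may assume that $S$ is fixed, that $\Sigma^\rho\to\Sigma$, and that $U_z^\rho\to U_z\in\cI_z(\Sigma)$ for all $z\in S$. The polygon $P=P_\Sigma$ contains the $2k+1$ points of $S\cup(-S)\cup\{0\}$, so these are all of its lattice points. Thus $\Sigma_z^\rho\in\cN_P$ for small $\rho$, and \eqref{eq:Psi} gives the desired inequality for $z\in S\cap\partial P$. For the opposite points, take $U_{-z}=-U_z$.
\end{proof}

\section{The lower bound for nearly flat metrics}\label{S:lower}

In this section we prove the following theorem and deduce a lower bound for the widths from it. Closed geodesics are those of the flat metric, traversed once.

\begin{theorem}\label{thm:position}
Let $p=R^2$ be a large even integer, and let $\cX$ be the image of a $p$-sweepout with
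\[
\sup_\cX\bM\leq\omega_p(\Lambda)+R^{-10}.
\]
For each primitive direction $e$, fix a closed geodesic $L_e$ parallel to $e$. Then there is $\Sigma\in\cX$ whose polygon $P=P_\Sigma$ has $D(P)=p$, and there are closed geodesics $L_{e,1},\dots,L_{e,r_e}$ parallel to $e$, for each edge direction $e$ of $P$, such that
\begin{equation}\label{eq:lines}
\Bigl|\int f\,d\|\Sigma\|-\sum_e\sum_{j=1}^{r_e}\int_{L_{e,j}}f\,ds\Bigr|\leq\frac CR\|f\|_{C^1}\qquad\text{for all }f\in C^1(T^2),
\end{equation}
and $\dist(L_{e,j},L_e)\leq C/R$ for all $j<r_e$.
\end{theorem}

\subsection{Nearly straight cycles}

Let $\cX$ be as in the theorem, and put $\sigma=R^{-4}$. By Lemma \ref{lem:gap} and Proposition \ref{prop:sun}(i), we have $D(P_\Sigma)\leq p$ on $\cX$. In this subsection and the next, $P$ denotes a polygon with $D(P)=p$ and $\cX_P\neq\emptyset$. Such a polygon has nonempty interior and $M(P)\leq CR$. So it has at most $CR$ edges, and the unit normals of two nonparallel edges satisfy
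\begin{equation}\label{eq:angle}
|\det(\nu,\nu')|\geq cR^{-2}.
\end{equation}
A cycle of $\cX$ lies in $\cX_P$ exactly when $\cI_a(\Sigma)\neq\emptyset$ for every vertex $a$ of $P$. Hence the finitely many sets $\cX_P$ are compact and pairwise disjoint.

For $U\in\cI_z(\Sigma)$ and a unit vector $\nu$, we have
\begin{equation}\label{eq:calibration}
2\int\langle\nu,\vec U\rangle_-\,d\|\Sigma\|=\int|\langle\nu,\tau\rangle|\,d\|\Sigma\|-2\langle\nu,z\rangle,
\end{equation}
where $x_-=\max\{-x,0\}$. Thus, for $\Sigma\in\cX_P$, the function
\[
\nu\mapsto\int|\langle\nu,\tau\rangle|\,d\|\Sigma\|-2h_P(\nu)
\]
is nonnegative on $S^1$. It is $CR$-Lipschitz, and its integral is $4(\bM(\Sigma)-M(P))\leq4R^{-10}$. It is therefore bounded by $CR^{-9/2}<\sigma$. By varifold continuity, we can choose pairwise disjoint closed neighborhoods $\cN_P$ of the sets $\cX_P$ on which
\begin{equation}\label{eq:deficit}
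\int|\langle\nu,\tau\rangle|\,d\|\Sigma\|\leq2h_P(\nu)+\sigma\qquad\text{for every edge normal $\nu$ of $P$}.
\end{equation}

\begin{lemma}\label{lem:thin}
Let $\Sigma\in\cN_P$. Let $z$ and $z'$ be lattice points, possibly equal, on a closed edge of $P$ with primitive direction $e$ and outer unit normal $\nu$. Let $U\in\cI_z(\Sigma)$, $V\in\cI_{z'}(\Sigma)$ and $Z=(U-V)/2$. Then $\|Z\|\leq\|\Sigma\|$ and
\begin{equation}\label{eq:thin}
\int|\langle\nu,\tau\rangle|\,d\|Z\|\leq\sigma.
\end{equation}
Every loop $\zeta$ of $Z$ has class $0$ or $\pm e$. In the first case, its lift encloses area at most $\sigma\bM(\zeta)$. In the second case, $\zeta$ lies within $\sigma$ of a homologous closed geodesic $L_\zeta$, and $\zeta-L_\zeta$ bounds an integral current of mass at most $\sigma\bM(\zeta)$.
\end{lemma}

\begin{proof}
The cycle $Z$ is the part of $U$ where $\vec U=-\vec V$. On this part, $|\langle\nu,\tau\rangle|=\langle\nu,\vec U\rangle_-+\langle\nu,\vec V\rangle_-$. So \eqref{eq:thin} follows from \eqref{eq:calibration} and \eqref{eq:deficit}.

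For a loop $\zeta$ of $Z$, we get $|\langle\nu,[\zeta]\rangle|\leq\sigma<A/|e|$, so $[\zeta]\in\Z e$. Since $\zeta$ is simple, $[\zeta]\in\{0,\pm e\}$. By \eqref{eq:thin}, a lift of $\zeta$ lies in a strip of width $\sigma$ parallel to $e$. Both area bounds follow from the linear homotopy that projects this lift orthogonally onto a line in the strip.
\end{proof}

\begin{lemma}\label{lem:straight}
Let $\Sigma\in\cX_P$. Then there are closed geodesics $L_{e,j}$ parallel to $e$, for $1\leq j\leq r_e$, that satisfy \eqref{eq:lines}. Moreover, if $\zeta$ is a noncontractible loop of any cycle $Z$ as in Lemma \ref{lem:thin}, then $L_\zeta$ is within $2\sigma$ of some $L_{e,j}$.
\end{lemma}

\begin{proof}
Let $a_0,a_1,\dots,a_n=-a_0$ be consecutive vertices of $P$. Choose $U_i\in\cI_{a_i}(\Sigma)$ with $U_n=-U_0$, and put $Z_i=(U_i-U_{i-1})/2$. Write $a_i-a_{i-1}=r_ee$ and $\hat e=e/|e|$. Let $\nu$ be the outer normal of this edge, and let $\nu'$ be that of the next edge. By \eqref{eq:angle}, $\nu'=\cos\theta\,\nu+\sin\theta\,\hat e$ with $\sin\theta\geq cR^{-2}$. Along $Z_i$ we have $\vec Z_i=\vec U_i$, so
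\[
\sin\theta\,\langle\hat e,\vec Z_i\rangle_-\leq\langle\nu',\vec U_i\rangle_-+|\langle\nu,\tau\rangle|.
\]
By \eqref{eq:calibration}--\eqref{eq:thin}, the integral of the right-hand side over $Z_i$ is at most $2\sigma$. Since $\int\langle\hat e,\vec Z_i\rangle\,d\|Z_i\|=r_e|e|$, we obtain
\begin{equation}\label{eq:excess}
\bM(Z_i)\leq\int\bigl(|\langle\hat e,\tau\rangle|+|\langle\nu,\tau\rangle|\bigr)\,d\|Z_i\|\leq r_e|e|+CR^2\sigma.
\end{equation}
By Lemma \ref{lem:thin}, $Z_i$ therefore has exactly $r_e$ noncontractible loops $\zeta_{e,j}$, all of class $e$, and its other loops have total length at most $CR^2\sigma$. Let $L_{e,j}$ be the closed geodesic associated with $\zeta_{e,j}$.

If $\Pi$ is the orthogonal projection of $\zeta=\zeta_{e,j}$ onto $L_{e,j}$, then $\int_{L_{e,j}}f\,ds=\int_\zeta(f\circ\Pi)\langle\hat e,\vec\zeta\,\rangle\,ds$. Hence
\[
\Bigl|\int_\zeta f\,ds-\int_{L_{e,j}}f\,ds\Bigr|\leq\bigl(\bM(\zeta)-|e|+\sigma\bM(\zeta)\bigr)\|f\|_{C^1}.
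\]
Furthermore, $\sum_iZ_i=-U_0$, so the measure $\sum_i\|Z_i\|-\|\Sigma\|$ is nonnegative. By \eqref{eq:excess} and $M(P)\leq\bM(\Sigma)$, its mass is at most $CR^3\sigma$. Adding these estimates gives \eqref{eq:lines}.

Finally, let $\zeta$ be as in the last assertion. After changing the sign of $Z$, we may assume that it belongs to the edge $[a_{i-1},a_i]$. Almost all of $\zeta$ is covered by the cycles $Z_l$. For $l\neq i$, let $\nu_l$ be the normal of the $l$-th edge. By \eqref{eq:angle}, $|\langle\nu,\tau\rangle|+|\langle\nu_l,\tau\rangle|\geq cR^{-2}$. Applying \eqref{eq:thin} to $Z$ and to $Z_l$, we see that the part of $\zeta$ covered by $Z_l$ has length at most $CR^2\sigma$. These parts and the contractible loops of $Z_i$ have total length at most $CR^3\sigma<|e|\leq\bM(\zeta)$. So $\zeta$ meets some $\zeta_{e,j}$, and $\dist(L_\zeta,L_{e,j})\leq2\sigma$.
\end{proof}

\subsection{Prescribing the positions}

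\begin{proof}[Proof of Theorem \ref{thm:position}]
We construct a function $s$ to which Theorem \ref{thm:phases} applies with $\kappa=1/10$.

For each $P$, choose one edge from each pair of opposite edges. Consider a chosen edge $[a,a+r_ee]$ with outer normal $\nu$, and a lattice point $z=a+je$ on it with $0<j<r_e$. The following objects depend on $P$ and $z$, although we only display $z$. Let
\[
J_z=L_e+[3j,3j+1]R^{-2}\nu\subset T^2.
\]
The closed geodesics parallel to $e$ form a circle of length $A/|e|$, and $r_eR^{-2}\leq C/(R|e|)$. So the $r_e-1$ strips $J_z$ belonging to this edge are embedded, lie within $C/R$ of $L_e$, and are at distance at least $2R^{-2}$ from each other.

Let $\mu_z$ be a smooth $2$-form supported in $J_z$, with integral $1$ and $|\mu_z|\leq CR^2$. Choose a $1$-form $\beta_z$ with $d\beta_z=\mu_z-dA/A$. For an integral $2$-current $\Omega$, put
\[
\chi_z(\partial\Omega)=\Omega(\mu_z)=\chi(\partial\Omega)+\partial\Omega(\beta_z)\in\R/\Z.
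\]
Fix a closed geodesic $L'_z$ of class $e$ disjoint from $J_z$. There is a real constant $c_z$ such that, for all $U\in\cI_z(\Sigma)$ and $V\in\cI_a(\Sigma)$,
\begin{equation}\label{eq:strip}
\chi_z(U-V-2jL'_z)=\vartheta(U)-\vartheta(V)+U(\beta_z)-V(\beta_z)+c_z\pmod1.
\end{equation}

Suppose that $\Sigma\in\cN_P$, that $y\in\partial P$ is a vertex of $P_\Sigma$, and that $U,V\in\cI_y(\Sigma)$. By Proposition \ref{prop:sun}(iv) and Lemma \ref{lem:thin}, the loops of $(U-V)/2$ are contractible and their lifts enclose total area at most $CR\sigma$. By Stokes' theorem, for each of the forms $\beta_z$,
\begin{equation}\label{eq:small}
|U(\beta_z)-V(\beta_z)|+2|\alpha(U,V)|\leq CR^3\sigma\leq\kappa.
\end{equation}
Take $y=a$. By Lemma \ref{lem:select} and the Tietze theorem, there is a continuous function $b_z$ on $\cX$ such that
\begin{equation}\label{eq:b}
|b_z(\Sigma)-V(\beta_z)|\leq\kappa\qquad\text{for all }\Sigma\in\cX_P,\ V\in\cI_a(\Sigma).
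\end{equation}

For $\Sigma\in\cN_P$ and $U\in\cI_z(\Sigma)$, with $z$ as above, define
\[
s(\Sigma,U)=-s(\Sigma,-U)=U(\beta_z)-b_z(\Sigma)+c_z+\tfrac12.
\]
For $\Sigma\in\cN_P$ and $[U]/2$ a vertex of $P$, define $s(\Sigma,U)=0$. These formulas concern finitely many disjoint closed subsets of $\cY$. We extend $s$ continuously to $\cY$ and take its odd part in $U$. Condition \eqref{eq:osc} holds by \eqref{eq:small}.

Let $\Sigma$ and the representatives $U_z$ be given by Theorem \ref{thm:phases}, let $P=P_\Sigma$, and let the $L_{e,j}$ be given by Lemma \ref{lem:straight}. For $z=a+je$ as above, put $Z=(U_z-U_a)/2$. By \eqref{eq:strip} and \eqref{eq:b}, the number $2\chi_z(Z-jL'_z)$ is within $3\kappa$ of $\frac12$ modulo $1$. Thus
\begin{equation}\label{eq:half}
\dist\bigl(2\chi_z(Z-jL'_z),\Z\bigr)\geq\tfrac15.
\end{equation}
On the other hand, Lemma \ref{lem:thin} gives $Z=\sum_\zeta L_\zeta+\partial\Omega$, where $\zeta$ runs over the noncontractible loops of $Z$ and $\bM(\Omega)\leq CR\sigma$. Suppose that every $L_\zeta$ is disjoint from $J_z$. Then $\sum_\zeta L_\zeta-jL'_z$ bounds in the annulus $T^2\setminus J_z$, where $\mu_z=0$. Hence $\chi_z(Z-jL'_z)=\Omega(\mu_z)$, which is at most $CR^3\sigma=C/R$ in absolute value. This contradicts \eqref{eq:half}.

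So each strip $J_z$ contains some $L_\zeta$, and by Lemma \ref{lem:straight} it is within $2\sigma$ of one of the geodesics $L_{e,1},\dots,L_{e,r_e}$. Since $4\sigma<2R^{-2}$, different strips of the same edge give different geodesics. Relabeling them completes the proof.
\end{proof}

\subsection{The lower bound}

For a smooth function $\phi$ of mean zero on $\R^2/\Lambda$, write
\[
\phi(x)=\sum_{\xi\in\Lambda^*\setminus\{0\}}\hat\phi(\xi)e^{2\pi i\langle\xi,x\rangle},\qquad
\|\phi\|=\sum_\xi|\xi|\,|\hat\phi(\xi)|.
\]
For primitive $e$, let $I_e\phi(x)=\int_0^1\phi(x+te)\,dt$. This is the part of the Fourier series with $\xi\perp e$, and every such $\xi$ satisfies $|\xi|\geq|e|/A$. Therefore
\begin{equation}\label{eq:wiener}
\|\phi\|_{C^1}+\sum_e|e|\,\|I_e\phi\|_{C^0}\leq C\|\phi\|.
\end{equation}
The function $\max I_e\phi-I_e\phi$ is nonnegative and has mean $\max I_e\phi$. Hence
\begin{equation}\label{eq:fourier}
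|\hat\phi(\xi)|\leq\max I_e\phi\qquad\text{whenever }\xi\perp e.
\end{equation}

\begin{corollary}\label{cor:lower}
Let $p=R^2$ be a large even integer, and let $g=(1+\phi)^2g_\Lambda$, where $\phi$ has mean zero and $0<\|\phi\|\leq R^{-12}$. Then there is a polygon $P$ with $D(P)=p$ and $M(P)\leq\omega_p(\Lambda)+R^{-10}$ such that
\[
\omega_p(g)\geq M(P)+\sum_e(r_e+1)|e|\max I_e\phi-C\|\phi\|,
\]
where the sum is over all primitive directions.
\end{corollary}

\begin{proof}
Choose a $p$-sweepout with $\sup\bM_g\leq\omega_p(g)+\|\phi\|$. Since
\[
\bM_g(\Sigma)=\bM(\Sigma)+\int\phi\,d\|\Sigma\|,
\]
its flat masses are at most $\omega_p(\Lambda)+CR\|\phi\|\leq\omega_p(\Lambda)+R^{-10}$. Apply Theorem \ref{thm:position}, taking for $L_e$ a closed geodesic on which $I_e\phi$ is maximal. For the resulting slice we have $M(P)\leq\bM(\Sigma)$. Since $\sum_er_e|e|\leq CR$, we also have
\[
\int\phi\,d\|\Sigma\|\geq\sum_{e:\,r_e\geq1}|e|\bigl((r_e-1)\max I_e\phi+\min I_e\phi\bigr)-C\|\phi\|_{C^1}.
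\]
By \eqref{eq:wiener}, the last sum differs from the sum in the statement by at most $C\|\phi\|$.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

We identify $(T^2,g_0)$ with $\R^2/\Lambda_0$ and apply the previous sections to a compact neighborhood of $\Lambda_0$. Fix $\gamma\in(0,\frac1{12}]$ and an integer $m\geq4+84/\gamma$. From now on, constants may depend on $\Lambda_0$, $\gamma$ and $m$.

\subsection{The conformal factor}

\begin{proposition}\label{prop:factor}
For every $K\geq1$ there are $\eps_0>0$ and $C$ with the following property. Let $\Lambda=B\Lambda_0$ and $g=(1+\phi)^2g_\Lambda$, where $\phi$ has mean zero, $\|\phi\|_{C^{m-1}}\leq1$, and $\eps=\|\phi\|\leq\eps_0$. Suppose that $|B-I|\leq K\eps$, and that for some $\delta\in[0,\eps]$ and $N\geq1$,
\[
\area(g)\geq e^{-2\delta}\area(g_0),\qquad\omega_p(g)\leq e^\delta\omega_p(g_0)\quad\text{for all }p\leq N.
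\]
Then $\eps\leq C(\delta^{1/(1+\gamma)}+N^{-1/(2\gamma)})$.
\end{proposition}

\begin{proof}
We may assume $\eps>0$. Apply Proposition \ref{prop:good} to $\Lambda$ with $t=\eps^{-\gamma}$. We obtain an even integer $p=R^2$ with $c\eps^{-\gamma}\leq R\leq\eps^{-\gamma}$. If $p>N$, then $\eps\leq N^{-1/(2\gamma)}$ and we are done. So assume $p\leq N$.

Since $\eps\leq R^{-12}$, Corollary \ref{cor:lower} gives a polygon $P$, and Proposition \ref{prop:good} applies to it. By part (i) of that proposition, and because $\max I_e\phi\geq0$,
\begin{equation}\label{eq:gain}
\omega_p(g)\geq M(P)+cR^{1/2}\sum_e|e|^{-1/2}\max I_e\phi-C\eps.
\end{equation}
Since $\phi$ has mean zero, $\area(g)=(1+O(\eps^2))\det B\,\area(g_0)$. Hence $\det B\geq1-C(\delta+\eps^2)$. The polygon $B^{-1}P$ is a competitor in Theorem \ref{thm:sun} for the lattice $\Lambda_0$. Using Proposition \ref{prop:good}(ii) and $R\eps\leq1$, we get
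\begin{equation}\label{eq:loss}
\omega_p(g)\leq e^\delta M(B^{-1}P)\leq M(P)+C(R\delta+R^{1/3}\eps).
\end{equation}
Combining \eqref{eq:gain}, \eqref{eq:loss} and \eqref{eq:fourier} gives
\[
|\hat\phi(\xi)|\leq C|\xi|^{1/2}\bigl(R^{1/2}\delta+R^{-1/6}\eps\bigr)\qquad\text{for all }\xi\in\Lambda^*\setminus\{0\}.
\]

We use this bound for $|\xi|\leq R^{1/42}$, and the bound $|\hat\phi(\xi)|\leq C|\xi|^{1-m}$ for the other frequencies. Multiplying by $|\xi|$ and summing, we obtain
\[
\eps\leq CR^{1/12}\bigl(R^{1/2}\delta+R^{-1/6}\eps\bigr)+CR^{-(m-4)/42}\leq CR\delta+CR^{-1/12}\eps+C\eps^2.
\]
If $\eps_0$ is small, the last two terms are absorbed into the left-hand side. Thus $\eps\leq C\eps^{-\gamma}\delta$.
\end{proof}

\subsection{Conclusion}

We need the following case of Theorem \ref{thm:main}, which is proved in Appendix \ref{S:flat}.

\begin{proposition}\label{prop:flat}
There are $N_0$ and $C$ such that every symmetric matrix $B$ sufficiently close to $I$ satisfies
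\[
|B-I|\leq C\max_{p\leq N_0}|\omega_p(B\Lambda_0)-\omega_p(\Lambda_0)|.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g$ be $C^m$-close to $g_0$, and let $\beta$ be the $g$-harmonic $1$-form cohomologous to $dx_1$. By the Schauder estimates, the holomorphic form $\beta+i*_g\beta$ is $C^{m-1}$-close to $dx_1+i\,dx_2$. Integrating it gives a conformal diffeomorphism from $(T^2,g)$ to a flat torus whose lattice is close to $\Lambda_0$. After rotating and rescaling this torus, we find that $g$ is isometric to $(1+\phi)^2g_\Lambda$. Here $\Lambda=B\Lambda_0$ with $B$ symmetric and close to $I$, and $\phi$ has mean zero and is small in $C^{m-1}$. In particular, $\eps=\|\phi\|$ is small.

By enlarging $C$ in \eqref{eq:main}, we may assume $N\geq N_0$. Write $\delta=\delta_N(g,g_0)$. Since $|\log(\omega_p(g)/\omega_p(\Lambda))|\leq C\eps$, Proposition \ref{prop:flat} gives $|B-I|\leq C(\delta+\eps)$. Hence
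\[
d_L(g,g_0)\leq C(\delta+\eps).
\]
If $\eps\leq\delta$, this proves \eqref{eq:main}. Otherwise $|B-I|\leq C\eps$, and Proposition \ref{prop:factor} gives the required bound for $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:deform}]
Consider the set of $t$ for which $g_t$ is isometric to $g_0$. It is closed, because compact spaces at Lipschitz distance zero are isometric. It is open by Corollary \ref{cor:rigid}, applied at each flat metric $g_t$ in the set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conformal}]
After a dilation, $g$ becomes $(1+\phi)^2g_\Lambda$ with $\Lambda=b\Lambda_0$, $b>0$, and $\phi$ of mean zero. The equality of the areas gives $|b-1|\leq C\|\phi\|^2$. If $\omega_p(g)\leq\omega_p(g_0)$ for all $p$, then Proposition \ref{prop:factor} applies with $\delta=0$ and every $N$. So $\phi=0$ and $b=1$, that is, $g=g_0$.
\end{proof}

\appendix

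\section{Stability among flat tori}\label{S:flat}

Here we prove Proposition \ref{prop:flat}. We use polygons that occupy three rows of the lattice. Their description and the estimates in the next lemma are adapted from \cite[Appendix A]{Sun26}, where they serve to show that the widths distinguish flat tori. We need the corresponding statement for first derivatives.

\subsection{Polygons with three rows}

Suppose that $u=(1,0)$ is a shortest nonzero vector of the lattice, and complete it to a basis by $v=(x,A)$ with $-\frac12\leq x<\frac12$ and $A>0$. Then $A\geq\sqrt3/2$. Let $\rho\geq0$ and $k\geq l$ be integers with $\rho\equiv k-l\pmod2$, and let $P(\rho,k,l)$ be the polygon with edge vectors $\pm\rho u$, $\pm(v+ku)$ and $\pm(v+lu)$. With $n=k-l$, it has
\begin{equation}\label{eq:hex}
D=3\rho+n+2,\qquad M=\rho+|v+ku|+|v+lu|.
\end{equation}
For fixed $n$, the sum $|v+ku|+|v+lu|$ is a convex function of $k+l$ that is symmetric about $-2x$. So it is smallest when $k+l$ is an integer of the parity of $n$ nearest to $-2x$. Denote this smallest value by $a_n$.

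We call a polygon a {\bf minimizer} if it attains the minimum in Theorem \ref{thm:sun} for some even $p$.

\begin{lemma}\label{lem:parity}
There is a minimizer $P(\rho,k,l)$ with $k-l$ even, and there is one with $k-l$ odd.
\end{lemma}

\begin{proof}
Put $F(t)=\sqrt{t^2+A^2}$ and $y=|x|$. For $j\geq0$,
\[
a_{2j}=F(j+y)+F(j-y),\qquad a_{2j+1}=F(j+y)+F(j+1-y).
\]
The increments of $(a_n)$ are the values of $F(t+1)-F(t)$ along the nondecreasing sequence $t=-y,\,y,\,1-y,\,1+y,\dots$. So $(a_n)$ is convex. Clearly $a_n\geq n$. Also,
\begin{equation}\label{eq:a2}
a_2\leq F(\tfrac32)+F(\tfrac12)\leq1+2A,
\end{equation}
because $F(\frac32)+F(\frac12)-2A$ decreases in $A$ and equals $1$ at $A=\sqrt3/2$.

Let $p$ be even. By Lemma \ref{lem:gap}, we only have to compare polygons with $D=p$. A polygon contained in one row has $M=p$, and a polygon meeting at least five rows has $M\geq4A$. A polygon meeting three rows is either some $P(\rho,k,l)$, or a parallelogram with edges $\rho u$ and $2v+ku$, where $\rho$ and $k$ are odd. This parallelogram has $D=3\rho+1$ and $M\geq\rho+2A$, so by \eqref{eq:a2} it is no better than $P(\rho-1,1,-1)$. Put $b_n=a_n-(n+2)/3$. By \eqref{eq:hex}, it suffices to find an $n$ of each parity, together with an even $p$, such that
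\begin{enumerate}[label=(\alph*)]
\item $n$ minimizes $b_n$ among the integers in $[0,p-2]$ congruent to $p-2$ modulo $3$;
\item $p/3+b_n\leq\min\{p,4A\}$.
\end{enumerate}

{\bf Case $A\leq\frac32$.} The pair $(n,p)=(2,4)$ works by \eqref{eq:a2}. For $(n,p)=(1,6)$, we need $1+a_1\leq\min\{a_4,4A\}$. We have $a_1\leq F(0)+F(1)$ and $a_4\geq2F(2)$. The quantity $2F(2)-F(0)-F(1)$ decreases in $A$ and exceeds $1$ at $A=\frac32$. Finally, $1+F(0)+F(1)\leq4A$ holds for all $A\geq\frac34$.

{\bf Case $A\geq\frac32$.} The sequence $(b_n)$ is convex and tends to infinity, so its three smallest values are taken at three consecutive integers. Each of these minimizes $b_n$ in its class modulo $3$, and both parities occur among them. Let $n$ be one of the three.

By \eqref{eq:a2} and $F(t)\leq A+t^2/(2A)$, each of $b_0,b_1,b_2$ is at most $2A-\frac13$. Hence $b_n\leq2A-\frac13$. From $a_n\geq n$ we get $n\leq\frac32b_n+1$. Let $p$ be the least even integer with $p\equiv n+2\pmod3$ and $p\geq\max\{n+2,\frac32b_n\}$. Then (a) holds and $p/3+b_n\leq p$. Moreover, $p\leq\max\{n+5,\frac32b_n+6\}=\frac32b_n+6$, so
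\[
p/3+b_n\leq\tfrac32b_n+2\leq3A+\tfrac32\leq4A.\qedhere
\]
\end{proof}

\subsection{The first variation of the flat widths}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
For fixed $p$, only finitely many polygons compete in Theorem \ref{thm:sun} for lattices near $\Lambda_0$. Hence, for small symmetric matrices $H$,
\[
\omega_p((I+H)\Lambda_0)=\omega_p(\Lambda_0)+\dot\omega_p(H)+O_p(|H|^2),\qquad
\dot\omega_p(H)=\min_P\sum_er_e\frac{\langle He,e\rangle}{|e|},
\]
where $P$ ranges over the polygons that attain $\omega_p(\Lambda_0)$. Each $\dot\omega_p$ is continuous and positively homogeneous of degree one. By compactness of the unit sphere, it suffices to show that $H=0$ whenever $\dot\omega_p(H)=0$ for all $p$.

For the indices $p=R^2$ of Proposition \ref{prop:good}, Lemma \ref{lem:gap} and part (ii) of that proposition give
\[
\dot\omega_p(H)=\tfrac12\omega_p(\Lambda_0)\tr H+O(R^{1/3}|H|).
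\]
Letting $R\to\infty$, we obtain $\tr H=0$. The polygons that attain $\omega_2(\Lambda_0)$ are the segments $[-u,u]$ with $u$ a shortest nonzero vector. So $\langle Hu,u\rangle=0$ for one such $u$.

Suppose that $H\neq0$. After a similarity of the plane, we may assume that
\[
u=(1,0),\qquad H=\begin{pmatrix}0&t\\t&0\end{pmatrix},\quad t>0.
\]
Choose $v=(x,A)$ as above. The polygon $P(\rho,k,l)$ satisfies
\[
\sum_er_e\frac{\langle He,e\rangle}{|e|}=2tA\bigl(F'(x+k)+F'(x+l)\bigr).
\]
Since $F'$ is odd and strictly increasing, this is negative when $2x+k+l<0$. If $0\leq x<\frac12$, take a minimizer with $k-l$ odd from Lemma \ref{lem:parity}. By the discussion after \eqref{eq:hex}, we may assume $k+l=-1$. If $-\frac12\leq x<0$, take a minimizer with $k-l$ even, for which we may assume $k+l=0$. In both cases $2x+k+l<0$. So $\dot\omega_p(H)<0$ for some $p$, a contradiction.
\end{proof}

\end{document}
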